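# The Unique Linear Equilibrium of Singleton's Asset Market

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Singleton's (1987) asset market, traders forecast tomorrow's price from private signals and from the history of prices. Each trader must therefore forecast the forecasts of others, and the model is usually solved by truncating this regress. I solve it without truncation. For every discount factor, every positive persistence below one, and all noise variances, the market has exactly one stationary linear equilibrium. Its impulse responses are explicit algebraic functions, determined by two scalar equations. The equilibrium has no finite state representation, and the response of the price to a transitory shock changes sign infinitely often. When the risk premium is endogenous, there are two, one, or no equilibria, according to a threshold on risk aversion.

## 1 Introduction

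A trader who plans to resell an asset cares about what other traders will believe. If information is dispersed, she learns about their beliefs from prices, and they learn about hers in the same way. Townsend (1983) observed that the resulting hierarchy of expectations need not close after finitely many steps. Singleton (1987) brought this problem to asset pricing, and his market has become a standard test case for methods of solving dynamic models with dispersed information.

The model is short. The price equals the discounted average forecast of the next price, plus a persistent shock and a transitory shock. Each trader sees a private signal of the persistent shock and all current and past prices. If traders' information were fixed, discounting would make the pricing equation a contraction. But the price is itself a signal, so two candidate prices generate different information. Does an equilibrium always exist, and can there be more than one?

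I answer both questions for stationary linear equilibria, the class used in applications. An equilibrium exists and is unique, with no restriction on the strength of the informational feedback (Theorem 1). Candidate prices may be arbitrary square-summable moving averages of the shocks. They need not have finitely many states or be stable under any iteration.

The proof also gives the solution. Equilibrium requires each trader's weights to be regression coefficients for the price process that those weights generate. This condition is an infinite nonlinear system (Lemma 1). I show that every solution lies on a singular plane cubic (Lemma 2). Such a curve has a rational parametrization, which reduces the system to two equations in two real unknowns (Theorem 2). Their Jacobian is nonsingular at every solution (Proposition 1). A continuation argument then shows that the number of equilibria is the same at all parameter values, and that this number is one.

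Two consequences follow. First, the price is an ARMA(1,1) process in its own innovations, although its dependence on the underlying shocks cannot be described by finitely many states (Proposition 2). Second, the equilibria of the underlying market with risk-averse traders can be counted exactly (Proposition 3).

Section 2 states the model and the main theorem. Section 3 solves the model, Section 4 gives the consequences, and Section 5 concludes. Appendix A contains all proofs.

### 1.1 Related literature

Singleton (1987), like Townsend (1983), obtains a finite problem by revealing shocks after a fixed lag. The closest paper to mine is Nimark (2007), whose untruncated version of the market I study. He approximates the hierarchy by finitely many orders of expectation and gives conditions under which his algorithm has a fixed point.[^1] Han, Tan, and Wu (2022) develop a numerical method in the frequency domain. For a general class of models, Adams (working paper) gives a regularity condition on informational feedback and proves uniqueness among stable fixed points. Theorem 1 concerns one model, but it covers all of that model's exact linear equilibria and needs no such condition.

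Exact solutions are known under other information structures. Kasa (2000) and Walker (2007) study specifications in which observables reveal enough for the regress to collapse. Rondina and Walker (2021) and Huo and Pedroni (2021) construct equilibria in which a noninvertible aggregate conceals the shocks. Huo and Takayama (2025) obtain finite state solutions for exogenous ARMA signals and show that finiteness can fail with endogenous signals. Makarov and Rytchkov (2012) and Chahrour and Jurado (2024) prove that the state is infinite-dimensional in related economies. Proposition 2(ii) is the counterpart of those results for this market.

I use the transform approach of Futia (1981) and Whiteman (1983). Passing from a boundary relation to a polynomial equation through symmetric functions is a familiar device in random matrix theory; see, for example, Eynard and Zinn-Justin (1992). Counting equilibria by regularity and compactness goes back to Debreu (1970).

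[^1]: The abstract of a 2017 revision claims existence and uniqueness under discounting, by a contraction argument. I have not examined that proof. The natural contraction holds information fixed, and discounting alone cannot give uniqueness when information is endogenous. Here is an example of the kind studied by Rondina and Walker (2021). Let $p_t=\beta E[p_{t+1}\mid p_t,p_{t-1},\dots]+u_t+ku_{t-1}$ with $1<k<1/(1-\beta)$. Write the Wold representation of $u_t+ku_{t-1}$ as $k\tilde u_t+\tilde u_{t-1}$. Both $(1+\beta k)u_t+ku_{t-1}$ and $(k+\beta)\tilde u_t+\tilde u_{t-1}$ are equilibrium prices.

## 2 A model of trading with dispersed information

### 2.1 Setting

Time is indexed by $t\in\mathbf Z$, and there is a unit mass of traders. There are two aggregate shocks. The persistent shock follows
$$\theta_t=\rho\theta_{t-1}+u_t,\qquad u_t\sim N(0,1),$$
and the transitory shock is $\eta_t\sim N(0,\sigma^2)$. Trader $i$ receives the signal
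$$s_{it}=\theta_t+\varepsilon_{it},\qquad \varepsilon_{it}\sim N(0,1/\tau).$$
The variables $u_t,\eta_t,\varepsilon_{it}$ are mutually independent. As usual, private errors average to zero across traders.

At date $t$, a trader knows her own signals and all prices through date $t$. No shock is ever announced. Let $\bar E_t$ be the average of the traders' conditional expectations. The price satisfies
$$p_t=\beta\,\bar E_t[p_{t+1}]+\theta_t+\eta_t. \tag{1}$$
Throughout, $\beta,\rho\in(0,1)$ and $\tau,\sigma\in(0,\infty)$. The unit variance of $u_t$, and the sign and scale of the price, are normalizations. Section 4.2 derives (1) from portfolio choice.

### 2.2 Linear equilibrium

A *linear equilibrium* is a stationary process
$$p_t=\sum_{j\ge0}\bigl(P_{u,j}\,u_{t-j}+P_{\eta,j}\,\eta_{t-j}\bigr), \tag{2}$$
with real square-summable coefficients, that satisfies (1) when traders condition on this same process.

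**Theorem 1 (Existence and uniqueness).** *For all $\beta,\rho\in(0,1)$ and all $\tau,\sigma>0$, there is one and only one linear equilibrium.*

## 3 Solving the model

### 3.1 Regression equations

I identify a filter $f(L)=\sum_j f_jL^j$, where $L$ is the lag operator, with the function $f(z)=\sum_jf_jz^j$. All coefficients are real. Write $f^*(z)=f(1/z)$, which is the complex conjugate of $f$ on the unit circle. Write $[f]_+$ for the part of $f$ with nonnegative powers. The spaces $H^2$ and $H^\infty$ consist of the analytic functions on the unit disk that have square-summable coefficients and that are bounded, respectively.

Suppose that traders apply the filter $\phi$ to their private signals in forecasting $\beta p_{t+1}$, and let $g=1+\phi$. Prices then reveal
$$y_t=g(L)\theta_t+\eta_t.$$
The price will be a filter $h(L)y_t$ of this signal. Given $g$ and $h$, define
$$K=(1-\rho z)(1-\rho/z),\qquad F=\tau(1-\beta/z)h,\qquad D=K+F,\qquad c=[gg^*]_+,$$
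and the constants $\gamma=\tau\beta h_0$, $\lambda=\rho+\gamma$, and $b=\lambda g_0$.

**Lemma 1 (Regression equations).** *The linear equilibria are exactly the processes $p_t=h(L)y_t$ for which $g,h,1/h\in H^\infty$ and*
$$gD=n,\qquad\text{where }\ n(z)=\tau+(1-\rho z)(1-b/z), \tag{3}$$
$$F=\tau-\gamma/z+(c-g_0)/\sigma^2. \tag{4}$$
*In every linear equilibrium, $1/g\in H^\infty$, and $g$ and $h$ are positive on $(-1,1)$.*

Equation (3) says that forecast errors are uncorrelated with private signals. Given (3), equation (4) says that they are uncorrelated with prices. Substituting (4) into (3) produces the cubic term $g[gg^*]_+$, which links each lag to all the others.

### 3.2 A cubic curve

Let $x=z+1/z$. On the unit circle, consider the three numbers
$$D,\qquad D^*,\qquad -|g|^2/\sigma^2.$$
By (4), their sum is a polynomial in $x$. By (3), so is their product. Causality forces the remaining symmetric function to be a polynomial as well.

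**Lemma 2 (Cubic curve).** *In every linear equilibrium, these three numbers are the roots of*
$$P(x,X)=X^3-m_1(x)X^2+m_2(x)X-m_3(x),$$
*where $m_1,m_2,m_3$ are real polynomials of degree at most $1,2,2$. The curve $P=0$ is irreducible and has a singular point.*

### 3.3 The exact solution

Because of the singular point, $x$ and $D$ are rational functions of a single coordinate $v$. I now describe the candidates for these functions. I use the same letters for functions of $z$ and the corresponding functions of $v$.

Given numbers $r>q>0$, define $x(v)$ by
$$\frac{x-2}{x+2}=R(v),\qquad R(v)=\frac{v^2(v+r)}{v+q}. \tag{5}$$
The function $x$ has three simple poles, labeled so that
$$v_2<-r<-q<v_3<0<v_1.$$
Let $v_\beta\in(0,v_1)$ solve $x(v_\beta)=\beta+1/\beta$. Put
$$K(v)=1+\rho^2-\rho x(v),\qquad F(v)=\frac{(v-v_\beta)(f_0+f_1v)}{(v-v_1)(v-v_3)},\qquad D=K+F. \tag{6}$$
The constants $f_0,f_1$ are fixed by two linear conditions: $F(v_2)=\tau$, and $D$ has no pole at $v_3$.

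Call $(q,r)$ *admissible* if $D(v_3)<0$. In that case $D$ has exactly two zeros, $a_1\in(0,v_1)$ and $a_2\in(v_3,0)$; see Appendix A.4. Define $z_i\in(0,1)$ by $z_i+1/z_i=x(a_i)$. Set $b=\rho z_1/z_2$ and $\lambda=-\lim_{v\to v_1}D(v)/x(v)$. Finally, let
$$\hat\tau=(1-\rho z_1)\Bigl(\frac{\rho}{z_2}-1\Bigr),\qquad \hat\sigma^2=-\frac{b}{\lambda D(v_3)}. \tag{7}$$

**Theorem 2 (Exact solution).** *Linear equilibria correspond one-to-one to admissible pairs $(q,r)$ that satisfy $\hat\tau=\tau$ and $\hat\sigma^2=\sigma^2$. The equilibrium is given by*
$$h(z)=\frac{F(v(z))}{\tau(1-\beta/z)},\qquad g(z)=\frac{\tau+(1-\rho z)(1-b/z)}{D(v(z))}, \tag{8}$$
*where $v(z)$ is the analytic solution of $R(v)=\bigl(\frac{1-z}{1+z}\bigr)^2$ that is positive on $(-1,1)$.*

It remains to count the solutions of two scalar equations.

**Proposition 1 (Regularity).** *Fix $\beta,\rho,\tau$. The map $(q,r)\mapsto(\hat\tau,\hat\sigma^2)$ has a nonsingular derivative at every admissible pair.*

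Equilibria therefore cannot merge or split as $\tau$ and $\sigma$ vary. To prove Theorem 1, I show that they also cannot leave the admissible set, so their number is constant. There is at least one equilibrium at some parameter value, and at most one when private signals are sufficiently imprecise.

## 4 Consequences

### 4.1 Price dynamics

The coefficient $h_j$ is the response of $p_{t+j}$ to the transitory shock $\eta_t$.

**Proposition 2 (Price dynamics).** *In the linear equilibrium:*

1. *The price is an ARMA(1,1) process in its own innovations, with autoregressive coefficient $\rho$.*
2. *The function $h$ is algebraic but not rational. Hence the price is not a linear function of any finite-dimensional vector autoregression driven by $(u_t,\eta_t)$.*
3. *The sequence $(h_j)$ changes sign infinitely often.*

Under full information, $\eta_t$ would move the price for one period. With dispersed information, it sets off damped waves that never end. These waves leave no trace in the autocovariances of the price, which decay geometrically after the first lag.

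### 4.2 Endogenous risk premium

In the underlying market, traders invest for one period and have constant absolute risk aversion $\alpha>0$. Each inherits the signals of her predecessor. The gross interest rate is $1/\beta$, and the supply of the asset is $\theta_t+\eta_t$. The asset pays a public coupon $d_t$, which is a nondegenerate, centered, stationary Gaussian AR(1) process, independent of the other shocks. Market clearing requires
$$p_t=\beta\bar E_t[p_{t+1}+d_{t+1}]-\alpha\beta\Sigma\,(\theta_t+\eta_t),$$
where $\Sigma$ is a trader's conditional variance of $p_{t+1}+d_{t+1}$. A linear price may now also load on current and past coupon innovations.

Let $\Sigma_d$ be the one-step conditional variance of the expected present value of coupons, including the current coupon. Let $\Sigma_*$ be a trader's conditional variance of $p_{t+1}$ in the equilibrium of Theorem 1. Neither depends on $\alpha$.

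**Proposition 3 (Number of equilibria).** *This market has two, one, or no linear equilibria according as $4\alpha^2\beta^2\Sigma_d\Sigma_*$ is below, equal to, or above one.*

When there are two equilibria, they convey the same information and differ only in the scale of the risk premium.

## 5 Conclusion

Singleton's market can be solved with its entire hierarchy of expectations in place. The stationary linear equilibrium is unique and is described by two numbers. The formulas also provide an exact benchmark for numerical methods that truncate the hierarchy.

The argument uses the AR(1) form of the persistent shock, which keeps the degree of the curve at three. I make no claim about richer shock processes, or about nonlinear or nonstationary equilibria.

## A Proofs

### A.1 Preliminaries

I use the following standard facts.

* A stationary process whose spectral density is bounded away from zero can be written as $W(L)\nu_t$. Here $\nu$ is unit-variance white noise whose past has the same closed span as the past of the process, and $W\in H^2$ has $W(0)>0$ and $1/W\in H^\infty$. If $f\in H^2$ and the past of $f(L)\nu$ has that same span, then $f$ has no zeros in the disk.
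* An irreducible real plane cubic with a singular point has a real birational parametrization by the Riemann sphere, given by the lines through that point.
* An algebraic function that is meromorphic on the disk extends continuously to the closed disk, as a map to the sphere. Indeed, its cluster set at a boundary point is finite and connected.

A rational function of degree $k$ takes each value $k$ times, counting multiplicity. I write $\langle\cdot,\cdot\rangle$ for the inner product of coefficient sequences, and
$$B(z)=\frac1{1-\rho z},\qquad w(z)=\frac{1-z}{1+z}.$$
Thus $w^2=(x-2)/(x+2)$.

### A.2 Proof of Lemma 1

**The information in prices.** Fix a linear equilibrium. Let $\mathcal P_t$ be the closed span of prices through date $t$. A trader's forecast of $\beta p_{t+1}$ is a limit of finite linear combinations of her signals and prices. The loadings on her private errors converge, and her signal has bounded spectral density. So the forecast equals
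$$\phi(L)s_{it}+\pi_t,\qquad \phi\in H^2,\quad \pi_t\in\mathcal P_t.$$
By (1), $y_t=p_t-\pi_t\in\mathcal P_t$.

Let $G=gB$. Since $y_t\in\mathcal P_t$, there is a measurable function $f$ with $(G,1)=f\cdot(P_u,P_\eta)$ almost everywhere on the circle. Hence $P_u=hG$, where $h=P_\eta$.

Write $y_t=W(L)\nu_t$ as in A.1, so that $|W|^2=|G|^2+\sigma^2$ on the circle. The product $hW$ has no negative Fourier coefficients and is square integrable. Thus $hW\in H^2$ and $p_t=(hW)(L)\nu_t$. It follows that the pasts of $p$, $y$, and $\nu$ all span $\mathcal P_t$, and that $h$ has no zeros in the disk.

**Orthogonality.** Put
$$e_t=\beta p_{t+1}-p_t+\theta_t+\eta_t.$$
Trader $i$'s forecast error is $e_t-\phi(L)\varepsilon_{it}$. It is orthogonal to her information if and only if
$$\operatorname{cov}(e_t,\theta_{t-j})=\phi_j/\tau,\qquad \operatorname{cov}(e_t,y_{t-j})=0\qquad(j\ge0). \tag{9}$$
The loadings of $e_t$ on current and past values of $u$ and $\eta$ are, respectively,
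$$k=B-(1-\beta/z)hG-\beta h_0g_0/z\qquad\text{and}\qquad 1-(F+\gamma/z)/\tau .$$

The first condition in (9) reads $\phi=\tau[B^*k]_+$. Equivalently, $\tau k=(1-\rho/z)\phi+\rho\phi_0/z$. Multiplying by $1-\rho z$ and rearranging gives (3). Given the first condition,
$$[G^*k]_+=[g^*\phi]_+/\tau=(c-g_0)/\tau,$$
so the second condition is (4).

Conversely, let $g,h,1/h\in H^\infty$ satisfy (3) and (4), and put $p_t=h(L)y_t$. The pasts of $p$ and $y$ have the same span, and (9) holds. Hence $\phi(L)s_{it}+p_t-y_t$ is the trader's forecast of $\beta p_{t+1}$. Averaging gives (1).

**Bounds.** By (9), $p_t=E[\beta p_{t+1}+\theta_t+\eta_t\mid\mathcal P_t]$. Iterating forward gives
$$p_t=E\Bigl[\frac{\theta_t}{1-\beta\rho}+\eta_t\Bigm|\mathcal P_t\Bigr].$$
The loadings of $\nu$ on $u$ and $\eta$ are $G/W$ and $1/W$. Projecting on $\nu_t,\nu_{t-1},\dots$ therefore yields
$$hW=\frac{A}{1-\rho z}+C,\qquad A=\frac{(G/W)(\rho)}{1-\beta\rho},\qquad C=\frac{\sigma^2}{W(0)}>0. \tag{10}$$
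In the disk, $|G/W|\le1$ and $|1/W|\le1/\sigma$. So (10) bounds $h$, $hG$, and $k$. Also,
$$\phi(z)=\tau\,\frac{zk(z)-\rho k(\rho)}{z-\rho}.$$
Hence
$$\|h\|_\infty\le M,\qquad \|\phi\|_\infty\le M\tau, \tag{11}$$
where $M$ depends continuously on $(\beta,\rho,\sigma)$ and does not depend on $\tau$ or on the equilibrium.

**Signs.** The quadratic $zn(z)$ has leading coefficient $-\rho$ and is positive at $1/\rho$. Therefore
$$n=\frac{\rho}{z_2}\Bigl(1-\frac{z_1}{z}\Bigr)(1-z_2z),\qquad b=\frac{\rho z_1}{z_2},\qquad \tau=(1-\rho z_1)\Bigl(\frac\rho{z_2}-1\Bigr), \tag{12}$$
for some real $z_1<1/\rho$ and $z_2\in(0,\rho)$.

Suppose that $h<0$ on $(-1,1)$. Evaluating (4) at $\beta$ gives
$$\tau h_0=\tau+(c(\beta)-g_0)/\sigma^2.$$
On the circle, $2\operatorname{Re}c=c_0+|g|^2$, so $c(\beta)\ge0$. Thus $g_0>0$. By (10), $A<0$, so $g(\rho)<0$. Hence $g$ has a zero in $(0,\rho)$, and by (3) this zero is $z_1$.

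Let $\mu=(\rho-z_1)/(1-\rho z_1)>0$. By (12),
$$n(\rho)=\tau\mu\,\frac{1-\rho z_2}{\rho-z_2}>\frac{\tau\mu}{\rho}.$$
On the other hand, the Schwarz lemma gives $|(G/W)(\rho)|\le\mu$. Since $A<A+C(1-\rho^2)<0$, equation (10) gives
$$|h(\rho)g(\rho)|=|A+C(1-\rho^2)|\,|(G/W)(\rho)|\le\frac{\mu}{1-\beta\rho}.$$
Because $K(\rho)=0$, equation (3) now implies
$$|n(\rho)|\le\frac{\tau\mu}{\rho}\cdot\frac{|\rho-\beta|}{1-\beta\rho}<\frac{\tau\mu}{\rho},$$
a contradiction. So $h>0$ on $(-1,1)$, and $\lambda>\rho$.

The numbers $D(\rho)=F(\rho)$ and $D(\beta)=K(\beta)$ have opposite signs or are both zero. Thus $D$ vanishes at a point weakly between $\beta$ and $\rho$, and this point must be $z_1$. It is the only zero of $zn$ in the closed disk, and it is simple. Hence $1/g=D/n$ is analytic and bounded. Since $g_0=b/\lambda>0$, the function $g$ is positive on $(-1,1)$. Finally $A>0$, so (10) gives
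$$|h|\ge\sigma^2/\|W\|_\infty^2. \tag{13}$$
∎

### A.3 Proof of Lemma 2

**The polynomial.** On the circle, let $m_1,m_2,m_3$ be the elementary symmetric functions of $D$, $D^*$, and $-|g|^2/\sigma^2$. Since $c+c^*=c_0+|g|^2$, equation (4) gives
$$m_1=2K+2\tau-\gamma x+(c_0-2g_0)/\sigma^2,$$
which is affine in $x$. With $x_i=z_i+1/z_i$, equations (3) and (12) give
$$m_3=-\frac{nn^*}{\sigma^2}=-\frac{\rho b}{\sigma^2}(x-x_1)(x-x_2). \tag{14}$$
Finally,
$$m_2=D(m_1-D)-gn^*/\sigma^2.$$
The right side has no Fourier coefficient below order $-2$, and the left side is real. So $m_2$ is a real polynomial in $x$ of degree at most two.

The identity $P(x,D)=0$ extends from the circle to the disk. Thus $D$, $g$, and $h$ are algebraic and continuous up to the circle. By Lemma 1 and (13), both $F$ and $D$ are positive at $z=\pm1$.

Near $z=0$, the two roots other than $D$ have sum
$$m_1-D=K+\tau-g_0/\sigma^2+O(z)$$
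and product $-gn^*/\sigma^2=\rho g_0/(\sigma^2z)+O(1)$. So near $x=\infty$ the roots are three distinct Laurent series with real coefficients:
$$-\lambda x+O(1),\qquad K+\tau+O(1/x),\qquad -g_0/\sigma^2+O(1/x). \tag{15}$$
The first is $D$. In particular, the discriminant of $P$ is not identically zero. Wherever $D$ is real on the circle it is a multiple root, so *$D$ is real at only finitely many points of the circle*.

**Irreducibility.** If $P$ is reducible, one of the series in (15) is a real polynomial in $x$. On the circle this root is real, so it equals $-|g|^2/\sigma^2$. It cannot be $D$, and it cannot be $K+\tau$, which is positive there. Hence $|g|^2=g_0$ on the circle.

Since $g$ and $1/g$ are bounded, $g$ is constant, and so $g=1$. Then (4) and $F(\beta)=0$ give $F=\tau(1-\beta/z)$. Equation (3) becomes an identity between Laurent polynomials. At $z=1/\rho$ it reads $\tau(1-\beta\rho)=\tau$, which is false.

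**A singular point.** Suppose that the curve has no singular point. For real $z$ with $0<|z|<1$, we then have $P_X(x,D(z))\ne0$. Otherwise, differentiating $P(x,D(z))=0$ would give $P_x=0$ as well. By (15), $P_X(x,D(z))\sim\gamma\lambda/z^2$ near zero, so it is positive for all such $z$.

At $z=\pm1$, the root $D(\pm1)$ is exactly double, because the third root is negative. Locally the curve is therefore $x=\Psi(X)$, where $\Psi$ is real analytic with a nondegenerate critical point. Since $x\mp2=(z\mp1)^2/z$, the function $D$ is analytic at $\pm1$ with nonzero derivative.

For real $z$ just inside the disk, the two roots near $D(\pm1)$ lie on opposite sides of it. The inequality $P_X>0$ says that $D(z)$ is the larger one. Thus $D'(1)<0<D'(-1)$. It follows that $\operatorname{Im}D$ is negative near $1$ and positive near $-1$ on the upper semicircle. So it changes sign at some point $z_0$ of that semicircle.

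At $z_0$, the root $D$ is real and multiple. Again the curve is locally $x=\Psi(X)$ with $\Psi$ real analytic. Inside the upper half-disk $x$ is not real, so near $z_0$ neither is $D$. Then $\operatorname{Im}D$ has one sign on a connected half-neighborhood of $z_0$. By continuity it cannot change sign along the circle at $z_0$, a contradiction. ∎

### A.4 Admissible pairs

Let $r>q>0$. The function $R$ maps each of $(-\infty,-r)$, $(-q,0)$, and $(0,\infty)$ onto $(0,\infty)$. It has degree three, so each of these maps is a bijection with nonzero derivative. This gives the ordering of the poles in Section 3.3. Define
$$\Pi=(v-v_1)(v-v_2)(v-v_3),\qquad Q=2v^2+(r+3q)v+2qr.$$
Then
$$x+2=-\frac{4(v+q)}{\Pi},\qquad x-2=-\frac{4v^2(v+r)}{\Pi},\qquad x'=\frac{4vQ}{\Pi^2}. \tag{16}$$

The residue of $x$ at $v_3$ is positive, so the same holds for $F$. Thus $F\to-\infty$ as $v\uparrow v_3$. Since $F(v_2)>0$, it follows that
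$$F=f_1\frac{(v-v_\beta)(v-v_h)}{(v-v_1)(v-v_3)},\qquad f_1>0,\quad v_2<v_h<v_3. \tag{17}$$
Consequently $\lambda>\rho$ and $D(0)>0$. The function $D$ has degree two, with poles $v_1,v_2$, and it tends to $-\infty$ at both ends of $(v_2,v_1)$.

Now assume admissibility. Then $D$ has the zeros $a_2\in(v_3,0)$ and $a_1\in(0,v_1)$. It maps both $(v_2,a_2)$ and $(a_1,v_1)$ onto $(-\infty,0)$, so it is monotone on each. Since $K(a_2)=-F(a_2)<0$, we have $z_2<\rho$.

Define $n$ by the factorization in (12). Then $n=\hat\tau+(1-\rho z)(1-b/z)$. The product of $D$ over the three preimages of a value $x$ is a quadratic polynomial with zeros $x_1,x_2$ and leading coefficient $\lambda\rho D(v_3)$. Therefore
$$\prod_{x(v)=x}D(v)=-\,nn^*/\hat\sigma^2. \tag{18}$$

**Lemma 3.** *If $(q,r)$ is admissible, then $r<2q$. In particular, $Q$ is positive on the real line.*

*Proof.* By (16) and (17),
$$1-\frac DF=-\frac KF=\text{const}\cdot\frac{(v+q)\bigl(R-w(\rho)^2\bigr)}{(v-v_2)(v-v_h)(v-v_\beta)}.$$
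At $v_3$, the left side equals one and has positive derivative. Also $R(v_3)=1$ and $R'(v_3)<0$. Taking logarithmic derivatives, and dropping the negative terms from $v_2$ and $v_h$, gives
$$0<\frac1{v_3+q}+R'(v_3)+\frac1{v_\beta-v_3}<\frac2{v_3}+\frac1{v_3+r}-\frac1{v_3}.$$
Hence $r<-2v_3<2q$. The discriminant of $Q$ is $(r-q)(r-9q)$, which is then negative. ∎

### A.5 Proof of Theorem 2

**From an equilibrium to a pair.** By Lemma 2, the curve has a real birational parametrization $v\mapsto(x(v),D(v))$, with $x$ of degree three. The map $z\mapsto(x,D(z))$ lifts to a function $v(z)$ that is continuous on the closed disk. On $[-1,1]$ it is real and injective. After a real Möbius change of coordinate, $v(1)=0$, $v(-1)=\infty$, and $v$ maps $(-1,1)$ onto $(0,\infty)$.

The function $x(v)$ is ramified at $0$ and $\infty$. Otherwise $v(z)$, and hence $D$, would be real on an arc of the circle. The ramification has order exactly two, since the third root at $x=\pm2$ is distinct. After rescaling $v$, we obtain (5) with $q,r>0$ and $q\ne r$.

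The three series in (15) correspond to three simple real poles of $x$. In that order, call them $v_1=v(0)>0$ and $v_2,v_3<0$. The poles of $D$ are $v_1,v_2$, and those of $F=D-K$ are $v_1,v_3$. All are simple, so both functions have degree two. Moreover,
$$F(v_2)=\tau,\qquad D(v_3)=-g_0/\sigma^2<0.$$
By (14), the zeros of $D$ are $a_1=v(z_1)$ and a point $a_2$ with $x(a_2)=x_2$. The zeros of $F$ are $v_\beta=v(\beta)$ and a point $v_h$.

Let $J$ be the closed interval between $-q$ and $-r$. The function $x$ maps $J$ onto $[-2,2]$. On $J$ the root $D(v)$ is real, so by continuity it equals $-|g|^2/\sigma^2$ throughout. Thus $D$ and $F$ are negative on $J$. Both are positive at $0$ and $\infty$.

Let $I_0$ and $I_\infty$ be the bounded and unbounded components of $(-\infty,0)\setminus J$. Both functions change sign on each component. So each component contains one of $a_2,v_2$ and one of $v_h,v_3$.

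*The case $r<q$ is impossible.* In this case $R$ vanishes at both ends of $I_0$. The simple roots $v_2,v_3$ of $R=1$ therefore lie in the same component. If that component were $I_0$, then $R>1$ on $I_\infty$, contrary to $R(a_2)=w(z_2)^2<1$. Hence $v_2,v_3\in I_\infty$ and $a_2,v_h\in I_0$. Since $D>0$ to the left of $v_2$, we have $v_2<v_3$.

The function $F$ tends to $-\infty$ at both ends of $(v_3,v_1)$. If it reached $\tau$ there, it would do so twice, counting multiplicity. But it has degree two and equals $\tau$ at $v_2$. So $F<\tau$ on $(v_3,v_1)$. At $a_2$ this says
$$(1-\rho z_2)(\rho/z_2-1)<\tau.$$
By (12), $z_1<z_2$, and so $b<\rho$. Using $F<\tau$ at $v=0$, which corresponds to $z=1$, we get
$$n(1)>\tau+(1-\rho)^2>D|_{z=1}.$$
Thus $g(1)>1$.

Next, $D$ maps both $(v_2,a_2)$ and $(a_1,v_1)$ onto $(-\infty,0)$, so it is increasing on the first interval. Its maximum over $J=[-q,-r]$ is therefore $D(-r)=-g(1)^2/\sigma^2$. Hence $|g|\ge g(1)>1$ on the circle. The maximum principle for $1/g$ gives $g_0>1$. Then $b=\lambda g_0>\rho$, a contradiction.

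*The case $r>q$.* Now each component contains one of $v_2,v_3$. If $v_2\in I_0$, then $D>0$ on $(v_2,0)$. But $x\to+\infty$ as $v\downarrow v_2$, so $D\sim-\rho x\to-\infty$. Hence $v_2\in I_\infty$ and $v_3\in I_0$. The function $F$ is thus the one in (6), and the pair is admissible. Equation (12) gives $\hat\tau=\tau$, and $b=\lambda g_0$ gives $\hat\sigma^2=\sigma^2$.

**From a pair to an equilibrium.** Let $(q,r)$ be admissible and satisfy the two equations. By Lemma 3, each negative value of $R$ has exactly one real preimage, which is simple and lies in $J=[-r,-q]$. The other two preimages are nonreal conjugates. As the value runs from $0$ to $-\infty$, they trace a Jordan curve through $0$ and $\infty$ that separates the positive axis from the negative axis.

The side containing the positive axis is mapped properly onto $\mathbf C\setminus(-\infty,0]$. The degree is one, because a positive value has only one preimage there. Inverting this map and composing with $w^2$ defines $v(z)$. For $z$ on the circle, the three preimages of $x$ are $v(z)$, its conjugate, and a point of $J$.

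The negative points $v_2,v_3,v_h,a_2$ are not values of $v(z)$ on the closed disk. So the functions $g$ and $h$ in (8) are analytic in the disk, and continuous and nonzero on its closure. They satisfy (3), with
$$g_0=b/\lambda=-\sigma^2D(v_3),\qquad \tau\beta h_0=\lambda-\rho.$$

By (18), the value of $D$ at the preimage in $J$ is $-|g|^2/\sigma^2$. The sum of $D$ over the three preimages is an affine function $m_1(x)$. So on the circle,
$$D+D^*-|g|^2/\sigma^2=m_1.$$
Put $T=D-c/\sigma^2$. Then $zT\in H^2$ and $T+T^*=m_1-c_0/\sigma^2$. It follows that $T=-\lambda/z+T_0+T_1z$, and therefore
$$m_1-D=T_1/z+T_0+O(z).$$
The left side is the sum of $D$ at the preimages near $v_2$ and $v_3$. That sum is $K+\tau-g_0/\sigma^2+O(z)$. Hence $T_1=-\rho$ and $T_0=1+\rho^2+\tau-g_0/\sigma^2$, which is (4). Lemma 1 gives an equilibrium.

**The correspondence is one-to-one.** For a pair as above, $v\mapsto(x,D)$ is birational onto the equilibrium's curve, since the three values of $D$ over a large $x$ are distinct. Two birational parametrizations differ by a Möbius map. Our normalizations force that map to be the identity. So the two constructions are inverse to each other. ∎

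### A.6 Proof of Proposition 1

Consider a variation $(\delta q,\delta r)$ with $\delta\hat\tau=\delta\hat\sigma^2=0$. I show that it is zero.

**The variation of $D$.** Holding $x$ fixed, the variation of $D$ is
$$\dot D=\delta D-D'V,\qquad V=\frac{\delta R}{R'}=\frac{v\,[(v+q)\delta r-(v+r)\delta q]}{Q},$$
where $\delta D$ and $\delta R$ are taken at fixed $v$. Let $S=\dot D/D$. This rational function is finite at $v=\infty$, and
$$S(v_1)=\delta\log\lambda,\qquad S(v_3)=\delta\log|D(v_3)|.$$
Near $v_2$ we have $D=K+\tau+O(1/x)$ for every pair, so $S$ vanishes to second order there. Also $\dot D(v_\beta)=0$, because $F$ always vanishes at $x=\beta+1/\beta$ on that branch. The only possible poles of $S$ are simple poles at $a_1,a_2$ and at the zeros of $Q$. Hence
$$S=\frac{(v-v_2)^2(v-v_\beta)\,\ell(v)}{Q(v)(v-a_1)(v-a_2)}$$
for a real affine function $\ell$. In particular,
$$S\text{ has the sign of }\ell\text{ at }0\text{ and }v_1,\text{ and the sign of }-\ell\text{ at }-r\text{ and }v_3. \tag{19}$$

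**The constraints.** Differentiate the definition of $\hat\sigma^2$, and differentiate (18) at $x=2$. This gives
$$S(v_1)+S(v_3)=\frac{\delta b}{b},\qquad 2S(0)+S(-r)=-\frac{2(1-\rho)}{n(1)}\,\delta b, \tag{20}$$
where $n(1)>0$. The condition $\delta\hat\tau=0$ says that, for some $\kappa$,
$$\delta z_1=\kappa(1-\rho z_1),\qquad \delta z_2=-\kappa z_2(\rho-z_2). \tag{21}$$
Thus $\delta b$ has the sign of $\kappa$.

The polar part of $S$ at $a_i$ is that of $-\delta x_i/(x-x_i)$. Let $\Pi_i=(v_1-a_i)(a_i-v_3)>0$. By (16), for $j\ne i$,
$$\Bigl(\frac1{z_i}-z_i\Bigr)\frac{\delta z_i}{z_i}=-\delta x_i=\frac{4a_i(a_i-v_\beta)\,\ell(a_i)}{\Pi_i^2\,(a_i-a_j)}. \tag{22}$$
So both $\ell(a_2)$ and $(a_1-v_\beta)\ell(a_1)$ have the sign of $\kappa$. By reversing the variation, assume $\kappa\ge0$. If $\kappa>0$, then $a_1\ne v_\beta$. This leaves three cases.

**Case 1: $\kappa=0$.** Then $\ell$ is a multiple of $v-a_2$. By (19), $S(v_1)$ and $S(v_3)$ both have the sign of that multiple. By (20) their sum is zero. Thus $S=0$ and $\delta D=D'V$.

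The function $D$ has two critical points on the sphere. One lies in $(a_2,a_1)$, so the other is also real or infinite. Since $\delta D$ has only real poles, $V$ must be finite at the two nonreal zeros of $Q$. The affine function $(v+q)\delta r-(v+r)\delta q$ then vanishes identically. As $q\ne r$, we get $\delta q=\delta r=0$.

**Case 2: $\kappa>0$ and $a_1<v_\beta$.** Then $\ell(a_2)>0>\ell(a_1)$, so $\ell(v_3)>0>\ell(v_1)$. By (19), $S(v_1)$ and $S(v_3)$ are both negative. This contradicts the first equation in (20).

**Case 3: $\kappa>0$ and $a_1>v_\beta$.** Now $\ell$ is positive at $a_1$ and $a_2$, and hence at $0$. Also $K(a_1)=-F(a_1)>0$, so $z_1>\rho$. Equations (16) and (17) give
$$\frac1{z_i}-z_i=\sqrt{x_i^2-4}=\frac{4|a_i|\sqrt{(a_i+q)(a_i+r)}}{\Pi_i\,(a_i-v_2)}$$
and
$$\frac{(1-\rho z_i)|z_i-\rho|}{z_i}=|F(a_i)|=\frac{f_1|a_i-v_\beta|(a_i-v_h)}{\Pi_i}.$$
Substituting these into (22),
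$$\frac{\ell(a_i)}{a_i+r}=f_1(a_1-a_2)\cdot\frac{|\delta z_i|}{(1-\rho z_i)|z_i-\rho|}\cdot\frac{a_i-v_h}{a_i-v_2}\cdot\sqrt{\frac{a_i+q}{a_i+r}}.$$
Each of the last three factors is larger for $i=1$ than for $i=2$. For the last two, this follows from $v_h>v_2$ and $q<r$. For the remaining one, (21) gives the values
$$\frac{\kappa}{z_1-\rho}>\frac{\kappa}{1/z_2-\rho}.$$
Since $\ell(v)/(v+r)$ equals a constant plus $\ell(-r)/(v+r)$, we conclude that $\ell(-r)<0$. By (19), $S(0)$ and $S(-r)$ are both positive. This contradicts the second equation in (20). ∎

### A.7 Proof of Theorem 1

Fix $\beta$ and $\rho$. Let $\mathcal M$ be the set of $(q,r,\tau,\sigma)$ for which $(q,r)$ is admissible and solves the two equations of Theorem 2. By Proposition 1 and the implicit function theorem, the projection from $\mathcal M$ to $(\tau,\sigma)\in(0,\infty)^2$ is a local homeomorphism.

**Step 1: The projection is proper.** Take a sequence in $\mathcal M$ along which $(\tau,\sigma)$ converges in $(0,\infty)^2$. I pass to subsequences freely.

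By (11) and (13), the functions $g$, $h$, and $1/h$ are uniformly bounded. So is $1/g=D/n$, because (12) gives
$$|n|\ge(1-\max\{\beta,\rho\})(1-\rho)$$
on the circle. Thus $g$ and $h$ may be assumed to converge locally uniformly in the disk.

Both $x$ and $D$ are monotone on $J$, so $|g(e^{i\omega})|$ is monotone in $\omega\in[0,\pi]$. By Helly's theorem, $\log|g|$ may be assumed to converge in $L^2$. Then $\log g$ converges in $H^2$, and by boundedness so does $g$. Hence each coefficient of $c$ converges to the corresponding coefficient for the limit. Equations (3) and (4) pass to the limit, which is an equilibrium by Lemma 1.

The limiting function $F$ is not rational in $z$. Indeed, by Lemma 2 it has degree three over $\mathbf C(x)$, whereas $\mathbf C(z)$ has degree two.

Suppose that $(q,r)$ has no limit point with $0<q<r<\infty$. Since $q<r<2q$, we may assume that $r/q\to1$, or $q\to0$, or $q\to\infty$. For $z\in(-1,1)$,
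$$v(z)=w(z)\sqrt{\frac{v(z)+q}{v(z)+r}},$$
and the square root lies between $1/\sqrt2$ and $1$. In each of the three cases it follows that $v(z)/v(0)\to w(z)$.

Along the sequence, $F$ is a ratio of two quadratic polynomials in $v(z)/v(0)$. Normalize their joint coefficient vector to length one and take a limit. This shows that the limiting $F$ is rational in $w(z)$, a contradiction.

So $(q,r)$ converges to a pair with $r>q>0$. This pair is admissible, because $D(v_3)=-g_0/\sigma^2$ stays away from zero. It solves the two equations by continuity.

A proper local homeomorphism to the connected set $(0,\infty)^2$ has fibers of constant finite size. Call this size $N$. By Theorem 2, $N$ is the number of linear equilibria at every $(\tau,\sigma)$.

**Step 2: $N\ge1$.** Fix $\tau>0$ and $q<1$, and let $r\downarrow q$. Then $(v_1,v_2,v_3)\to(1,-1,-q)$, and the residue of $x$ at $v_3$ tends to zero. In the coordinate $z=(1-v)/(1+v)$, we obtain
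$$D\to D^0=K+\tau(1-\beta/z)$$
locally uniformly away from $v=\pm1$ and $v=-q$. Since $D$ has no pole near $-q$, the convergence holds there too.

As $v\downarrow-1$, we have $D^0\to-\infty$. Choose $q$ so close to one that $D^0<0$ at $v=-q$. Then $(q,r)$ is admissible for $r$ near $q$. The zeros $z_1$ and $1/z_2$ of $zn$ converge to those of $zD^0$, and both quadratics have leading coefficient $-\rho$. Hence
$$\hat\tau=n(1/\rho)\longrightarrow D^0|_{z=1/\rho}=\tau(1-\beta\rho)<\tau.$$

Now raise $r$ to the first value at which $D(v_3)=0$. By Lemma 3, this value is at most $2q$. There the only zeros of $D$ are $v_3$ and a point of $(0,v_1)$. So as $r$ approaches this value, $a_2-v_3\to0$, $z_2\to0$, and $\hat\tau\to\infty$. At some intermediate $r$ we have $\hat\tau=\tau$. Choosing $\sigma^2=\hat\sigma^2$ gives a point of $\mathcal M$.

**Step 3: $N\le1$.** Fix $\sigma$. Let $p$ and $\tilde p$ be equilibria for the same $\tau$. Put $\Delta=\tilde g-g$, and let $\zeta$ be the standard deviation of $p_t-\tilde p_t$. By stationarity and (9),
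$$(1-\beta)\zeta^2\le\operatorname{cov}(\tilde e_t-e_t,\,p_t-\tilde p_t)=\operatorname{cov}(e_t,\tilde p_t)+\operatorname{cov}(\tilde e_t,p_t).$$
We have $\tilde p_t=\tilde h(L)y_t+(\tilde h\Delta)(L)\theta_t$, and symmetrically for $p_t$. By (9) again, the right side equals
$$\frac1\tau\Bigl(\langle\phi,(\tilde h-h)\Delta\rangle-\langle\Delta,h\Delta\rangle\Bigr).$$
The loadings on $\eta$ give $\|\tilde h-h\|_2\le\zeta/\sigma$. The identity $\phi=\tau[B^*k]_+$ gives $\|\Delta\|_2\le2\tau\zeta/(1-\rho)$. Together with (11), these bounds imply
$$(1-\beta)\zeta^2\le M'\tau\zeta^2,$$
where $M'$ does not depend on $\tau$. For small $\tau$ this forces $\zeta=0$. Hence $N=1$. ∎

### A.8 Proof of Proposition 2

By (10),
$$p_t=\rho p_{t-1}+(A+C)\nu_t-\rho C\nu_{t-1},$$
which proves the first part.

By Lemma 2, $F$ has degree three over $\mathbf C(x)$, so $h$ is algebraic and is not in $\mathbf C(z)$. A finite-dimensional autoregression has rational transfer functions. This proves the second part.

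An entire algebraic function is a polynomial, so the series of $h$ has a finite radius of convergence. The function $v\sqrt{(v+r)/(v+q)}$ is a real analytic bijection from $(v_3,\infty)$ onto $(-1,\infty)$ with positive derivative. Thus $v(z)$, and with it $h$, continues analytically along the whole positive axis. By Pringsheim's theorem, a series whose coefficients are eventually of one sign is singular at the positive point of its circle of convergence. This proves the third part. ∎

### A.9 Proof of Proposition 3

Coupons are public and independent of the other shocks. So a linear price, and each trader's forecast, splits into a coupon part and a remainder. The coupon part is the expected present value of future coupons, which is the unique stationary solution of its equation. It follows that $\Sigma\ge\Sigma_d>0$.

The remainder, divided by $-\alpha\beta\Sigma$, solves (1). By Theorem 1 it is uniquely determined by $\Sigma$. Rescaling a price does not change the information it conveys. Equilibria therefore correspond one-to-one to the positive solutions of
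$$\Sigma=\Sigma_d+\alpha^2\beta^2\Sigma_*\Sigma^2.$$
Here $\Sigma_*\ge h_0^2\sigma^2>0$. Every real solution is positive, and the discriminant is $1-4\alpha^2\beta^2\Sigma_d\Sigma_*$. ∎

## References

Adams, J. J. "Macroeconomic Models with Incomplete Information and Endogenous Signals." Working paper.

Chahrour, R., and K. Jurado (2024). "Revisiting the Forecasts of Others." Working paper.

Debreu, G. (1970). "Economies with a Finite Set of Equilibria." *Econometrica* 38.

Eynard, B., and J. Zinn-Justin (1992). "The O(n) Model on a Random Surface: Critical Points and Large-Order Behaviour." *Nuclear Physics B* 386.

Futia, C. A. (1981). "Rational Expectations in Stationary Linear Models." *Econometrica* 49.

Han, Z., F. Tan, and J. Wu (2022). "Analytic Policy Function Iteration." *Journal of Economic Theory* 200.

Huo, Z., and M. Pedroni (2021). "Dynamic Information Aggregation: Learning from the Past." Working paper.

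Huo, Z., and N. Takayama (2025). "Rational Expectations Models with Higher-Order Beliefs." *Review of Economic Studies* 92.

Kasa, K. (2000). "Forecasting the Forecasts of Others in the Frequency Domain." *Review of Economic Dynamics* 3.

Makarov, I., and O. Rytchkov (2012). "Forecasting the Forecasts of Others: Implications for Asset Pricing." *Journal of Economic Theory* 147.

Nimark, K. (2007). "Dynamic Higher Order Expectations." Universitat Pompeu Fabra Working Paper 1118. Revised 2017.

Rondina, G., and T. B. Walker (2021). "Confounding Dynamics." *Journal of Economic Theory* 196.

Singleton, K. J. (1987). "Asset Prices in a Time-Series Model with Disparately Informed, Competitive Traders." In W. A. Barnett and K. J. Singleton, eds., *New Approaches to Monetary Economics*. Cambridge University Press.

Townsend, R. M. (1983). "Forecasting the Forecasts of Others." *Journal of Political Economy* 91.

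Walker, T. B. (2007). "How Equilibrium Prices Reveal Information in a Time Series Model with Disparately Informed, Competitive Traders." *Journal of Economic Theory* 137.

Whiteman, C. H. (1983). *Linear Rational Expectations Models: A User's Guide*. University of Minnesota Press.
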